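\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Self-amplified gradient growth on the sphere]{Self-amplified growth of the vorticity gradient for smooth Euler flows on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

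\begin{document}

\begin{abstract}
For the Euler equation on the sphere, the vorticity gradient at time $T$ is bounded by a power of its initial size, with an exponent that is exponential in $T$. Regularized Bahouri--Chemin crosses show that this exponent must be at least linear in $T$. We prove that it must be at least quadratic. The solutions are unforced and smooth on the whole sphere. They create a cross which is far sharper than any feature of the datum, and their velocity gradient exceeds the logarithm of the initial $C^k$ norm by a factor of order $T$. The data depend on $T$. The results also hold on the rotating sphere.
\end{abstract}

\maketitle
{\small{\bf Keywords:} Incompressible Euler equation, sphere, small scale creation, Bahouri--Chemin cross.}

\section{Introduction}

We study an ideal incompressible fluid on the unit sphere $\Sp$. Its vorticity $\omega$ has mean zero and solves
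\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad \omega(\cdot,0)=\omega_0 .
\end{equation}
The choice of orientation only affects the sign of $\omega$. Smooth data give global smooth solutions \cite{TM}. Bounded data give unique solutions whose velocity depends continuously on the datum in $L^2$, by the argument of Yudovich \cite{Y}. We ask whether a smooth flow without a boundary can use the small scales that it has created to accelerate the creation of further small scales.

\subsection{Background}

The classical theory \cite{W,H,Y} gives, for smooth solutions with $\|\omega_0\|_{L^\infty}\le1$,
\begin{equation}\label{apriori}
\|\nabla\omega(\cdot,T)\|_{L^\infty}\le\bigl(2+\|\nabla\omega_0\|_{L^\infty}\bigr)^{\beta(T)},\qquad \beta(T)\le Ce^{CT}.
\end{equation}
From now on $\beta(T)$ is the smallest admissible exponent on $\Sp$. The second exponential reflects a feedback: $\|\nabla u\|_{L^\infty}$ can be as large as $\ln\|\nabla\omega\|_{L^\infty}$, and it is in turn the growth rate of $\nabla\omega$.

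At a boundary this feedback does occur. Kiselev and \v Sver\'ak \cite{KS} obtained double-exponential growth in a disk, and Zlato\v s \cite{Z2} attained the maximal rate on the half-plane. Cao, Fan and Qin \cite{CFQ} proved that the double-exponential rate on the sphere is at most $2/\pi$, and attained this rate on the hemisphere. Their vorticity, extended oddly to $\Sp$, jumps across the equator. They single out the case of smooth solutions on the sphere, the torus and the plane as an open problem, which goes back to \cite{KS} for the last two.

Much less is known in that case. On the torus, superlinear growth for smooth solutions is due to Denisov \cite{D1} and, for an open set of data, to Jeong, Yao and Zhou \cite{JYZ}; see \cite{AS} for generic unbounded growth. Zlato\v s \cite{Z1} obtained exponential growth of $\nabla\omega$ for $C^{1,\gamma}$ data and of $\nabla^2\omega$ for smooth data. Denisov \cite{D2} showed that the ratio $\|\nabla\omega(\cdot,t)\|_{L^\infty}/\|\nabla\omega_0\|_{L^\infty}$ can grow double-exponentially on any given finite interval. In the plane, Chen and Zhang \cite{CZ} and del Pino, Musso and Wei \cite{DMW} recently constructed finite energy solutions with nearly exponential growth. They also obtained double-exponential, respectively arbitrarily fast, growth for infinite energy data whose strain is unbounded at time zero.

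The fastest of these examples start from a regularization of a singular steady or travelling flow, such as the cross of Bahouri and Chemin \cite{BC}. If the regularization has width $1/A$, the strain is of order $\ln A$ from the outset. On a closed surface this gives a stretching factor $A^{cT}$, which corresponds to $\beta(T)\ge cT$. The feedback is not used. There is also a reason why it is hard to start: at a symmetric hyperbolic point the flow narrows one arm of the cross and widens the other by the same factor. Hoang and Radosz \cite{HR} proved a conditional result against double-exponential growth in this scenario.

\subsection{Main results}

Our first theorem shows that $\beta(T)\ge cT^2$.

\begin{theorem}\label{Main1}
There are constants $c,T_0>0$ with the following property. Let $T\ge T_0$ and
\begin{equation}\label{range}
T^{51}\le\ln A\le e^{cT}.
\end{equation}
Then there is $\omega_0\in C^\infty(\Sp)$ with mean zero, $\|\omega_0\|_{L^\infty}\le1$ and $\|\nabla\omega_0\|_{L^\infty}\le A$, such that the solution of \eqref{Euler} satisfies
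\[
\|\nabla\omega(\cdot,T)\|_{L^\infty}\ge A^{cT^2}.
\]
\end{theorem}

The second theorem exhibits the growth of the strain itself, and shows that additional smoothness of the datum does not prevent it.

\begin{theorem}\label{Main2}
There is $c>0$, and for every integer $k\ge2$ there are $T_k,C_k$, such that the following holds. If $T\ge T_k$ and $A$ satisfies \eqref{range}, there is $\omega_0\in C^\infty(\Sp)$ with mean zero, $\|\omega_0\|_{L^\infty}\le1$ and $\|\omega_0\|_{C^k}\le C_kA^k$, such that
\[
\inf_{T/2\le t\le T}\|\nabla u(\cdot,t)\|_{L^\infty}\ge c\,T\ln A,\qquad
\max_{0\le t\le T}\|\omega(\cdot,t)\|_{C^2}\ge A^{cT^2/k}.
\]
\end{theorem}

\begin{remark}
In particular, no bound $\|\nabla u(\cdot,t)\|_{L^\infty}\le C\ln(2+\|\omega_0\|_{C^k})$ holds uniformly in time on the sphere, for any $k$. We know of no earlier superlinear lower bound for the exponent in \eqref{apriori} on a closed surface in the literature.
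\end{remark}

\begin{remark}
These theorems do not settle the open problem recalled above. The data depend on $T$ and have large derivatives, and the gap between $T^2$ and $e^{CT}$ remains. What we carry out is one full round of the feedback: a large strain creates a much sharper interface, and this interface creates a much larger strain.
\end{remark}

We now describe the proof. The underlying steady flow is a spherical Bahouri--Chemin cross. Fluid comes down a meridian from the pole, splits at a point $O$ of the equator, and runs along the equator to the next hyperbolic point $V$. At $O$ it is pressed against the equator at a rate of order $\ln A$. If $\omega$ were odd across the meridian, this would only bring fluid with zero vorticity to the equator. We therefore break that symmetry. We move the jump slightly to one side, so that the meridian carries vorticity $1$, and we compensate the displaced mass by a thin layer with vorticity $-3$. Fluid with vorticity $1$ then squeezes the smoothing layer along the equator to thickness $A^{-ct}$. When this sharpened interface reaches $V$, it generates a strain of order $t\ln A$.

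The main difficulty is to keep the displaced jump in place. Yudovich's stability estimate is useless after a time of order $\ln\ln A$, which is about one passage from $O$ to $V$. We use instead a weighted high moment of the displacement of the jump. Its growth rate turns out to be $o(\ln A/T)$, thanks to the $L^p$ theory of the Cauchy integral \cite{CMM}.

Some ingredients come from earlier work. First moments of this kind are classical in the stability theory of vortex patches \cite{WP,SV}. The disturbed fluid does not return to $O$ because the pole is a point of threefold symmetry, where the velocity vanishes linearly, as observed by Elgindi and Jeong \cite{EJ}. The formula for the strain at $V$ is the main term in the key lemma of \cite{KS}. The final passage from strain to derivatives of $\omega$ follows the idea of \cite{Z1}.

The paper is organized as follows. Section 2 contains notation and velocity estimates. In Section 3 we prove that the displaced jump persists. In Section 4 we prove Theorems \ref{Main1} and \ref{Main2}. Section 5 treats the rotating sphere.

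\section{Preliminaries}

\subsection{Coordinates and symmetries}

We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with an absolute constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$.

Let $\theta$ be the latitude and $\varphi$ the longitude. We use Mercator coordinates $z=(x,y)$, where $x=\operatorname{artanh}(\sin\theta)$ and $y=\varphi$. The metric is $\rho\,(dx^2+dy^2)$ and the area element is $d\sigma=\rho\,dx\,dy$, with $\rho=\cosh^{-2}x$. Until the end of Section 4.1, distances and derivatives are the Euclidean ones in $z$. Set
\[
\alpha=\frac\pi6,\qquad \Omega=(0,\infty)\times(-\alpha,\alpha),\qquad O=(0,0),\qquad V=(0,\alpha),\qquad V'=(0,-\alpha).
\]
Thus $\Omega$ is a spherical triangle with one vertex at the north pole, and its mirror images tile $\Sp$. We consider vorticities that are odd under the reflections in its three sides. They have mean zero, and this symmetry is preserved by \eqref{Euler}. If $G$ is the Dirichlet Green's function of $-\Delta$ in the half-strip $\Omega$, then particles move according to
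\[
\dot z=u=\rho^{-1}(-\partial_y\psi,\partial_x\psi),\qquad \psi=\G\omega:=\int_\Omega G(\cdot,z')\omega(z')\,d\sigma(z').
\]
The flow $\Phi_t$ preserves $\Omega$ and $\sigma$.

Let $d=|z-z'|$. For a side $S$ of $\Omega$, let $D_S$ be the distance to $S$ and $\partial_S$ the derivative in $z$ parallel to $S$. Let $D=\min_SD_S$. We have
\begin{equation}\label{G1}
|\nabla_zG|\lesssim\min\Bigl\{\frac1d,\frac{D(z')}{d^2}\Bigr\},\qquad
|\partial_SG|\lesssim\frac{D_S(z)D_S(z')}{d^3},\qquad |\nabla_z\nabla_{z'}G|\lesssim\frac1{d^2},
\end{equation}
and
\begin{equation}\label{G2}
|\nabla_zG|\lesssim D(z')e^{-3d}\qquad\text{for } d\ge2 .
\end{equation}
Indeed, $G$ is the Green's function of the full strip minus its mirror image in $x=0$. This gives the bound $1/d$ and the decay rate $\pi/(2\alpha)=3$. The other bounds follow from interior estimates after odd reflection, together with $G\lesssim D_S(z)D_S(z')/d^2$, which holds by comparison with a half-plane.

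Since $\rho\sim e^{-2x}$, there is $C_0$ such that
\begin{equation}\label{speed}
|u|\le C_0\quad\text{in }\Omega\qquad\text{whenever }|\omega|\le3 .
\end{equation}
The bound $|\nabla_zG|\lesssim1/d$ also gives
\begin{equation}\label{area}
|\nabla\G f|\lesssim\sigma(\{f\ne0\})^{1/2}\qquad\text{if }|f|\lesssim1 .
\end{equation}

\subsection{Velocity estimates}

Put $\ell(x)=\ln(e+1/x)$ and $m(x)=\min\{x,1\}$. Let $r(z)$ be the minimum of $1$ and the distance from $z$ to $\{O,V,V'\}$, and let $\nu=r\,\ell(r)$. Our underlying flow is
\[
\bar\psi=\G(\sgn y),\qquad \bar u=\rho^{-1}(-\partial_y\bar\psi,\partial_x\bar\psi).
\]
The function $\bar\psi$ is odd in $y$, and for $y>0$ it is positive and invariant under $y\mapsto\alpha-y$. We set
\[
q(x)=\partial_y\bar\psi(x,0),\qquad s(z)=q(x)\,y,\qquad N(z)=\frac2\pi\ln\frac1{|z|}.
\]

\begin{lemma}\label{cross}
For $|z|\le\alpha/2$,
\begin{equation}\label{corner}
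\partial_y\bar\psi=x\bigl(N(z)+O(1)\bigr),\qquad \partial_x\bar\psi=y\bigl(N(z)+O(1)\bigr).
\end{equation}
Moreover $q\sim\rho\,m\,\ell$, $|q'|\lesssim q/m$, $q$ is increasing near $0$, and
\begin{equation}\label{psibar}
|\nabla\bar\psi|\lesssim\rho\nu,\qquad |\bar\psi|\sim\rho\,\nu\min\{D,|y|\}.
\end{equation}
Finally,
\begin{equation}\label{ubars}
|\bar u\cdot\nabla s|\lesssim|s|\,|y|/m\qquad\text{where }|y|\lesssim m(x).
\end{equation}
\end{lemma}

\begin{proof}
Identify $z$ with $x+iy$. The function $\psi_0=-\frac12y^2-\frac1\pi\operatorname{Im}(z^2\log z)$ solves $-\Delta\psi_0=1$ in the first quadrant and vanishes on its sides. The doubly odd extension of $\bar\psi-\psi_0$ has Laplacian $O(|z|^2)$. By scaled Schauder estimates, it equals a constant times $xy$ plus a remainder whose derivatives of order $j\le3$ are $O(|z|^{3-j})$ in the quadrant. Differentiating, we obtain \eqref{corner} and, near $O$,
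\[
\partial_y^2\bar\psi=O(1),\qquad \partial_x\partial_y^2\bar\psi=O(1/|z|),\qquad xq'-q=O(x).
\]
The points $V,V'$ are covered by symmetry. Away from these three points, the derivatives of $\bar\psi$ on either side of $y=0$ are $O(\rho)$, and the maximum principle gives $|\bar\psi|\gtrsim\rho\min\{D,|y|\}$. This proves the statements on $q$ and \eqref{psibar}.

For $|y|\lesssim m$, the function $R=\bar\psi-s$ satisfies $|\partial_yR|\lesssim\rho|y|$ and $|\partial_xR|\lesssim\rho y^2/m$. Since $\bar u\cdot\nabla s=\rho^{-1}(q\,\partial_xR-q'y\,\partial_yR)$, we get \eqref{ubars}.
\end{proof}

A layer of vorticity along a side of $\Omega$ is screened by its mirror image. This is why no logarithm appears in the next lemma.

\begin{lemma}\label{wall}
Let $|f|\lesssim1$.
\begin{enumerate}
\item If $f$ is supported in $\{D_S\le a\}$, then $|\nabla\G f(z)|\lesssim a^2/\max\{a,D_S(z)\}$.
\item If $f$ is supported in $\{\rho\nu D\le\delta,\ x\le X\}$ with $\delta\le1$, then
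\[
|\nabla\G f|\lesssim\frac\delta\nu,\qquad \int D|f|\,d\sigma\lesssim\delta^{3/2}+\delta^2e^{2X}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by integrating the first bound in \eqref{G1}.

For (2), let $r=r(z)$. The part of the support with $d\le r/2$ lies within distance $C\delta/(\rho\nu)(z)$ of $\partial\Omega$, and there $\rho\sim\rho(z)$. By (1) it contributes $O(\delta/\nu(z))$. The part on which $r(z')$ is comparable to a dyadic number $r'<1$ has area $O(\delta/\ell(r'))$. For $d\ge r/2$ the kernel on this part is $O(\min\{r'/r^2,1/r'\})$, and the sum over $r'$ is $O(\delta/(r\ell(r)))$. Over each unit interval in $x\ge1$ the support has $\sigma$-area $O(\delta)$, and these pieces are summed with \eqref{G2}. The same decomposition bounds $\int D|f|\,d\sigma$ by a constant times $\sum_{r'}\delta\min\{r',\delta/r'\}+\delta^2e^{2X}$.
\end{proof}

For layers in the interior we use the theorem of Coifman, McIntosh and Meyer \cite{CMM} in its standard maximal form: if $\gamma:\mathbb R\to\mathbb R$ is Lipschitz and $1<p<\infty$, then
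\[
f\longmapsto\sup_{y\ne\gamma(x)}\Bigl|\int_{\mathbb R}\frac{f(x')\,dx'}{x+iy-x'-i\gamma(x')}\Bigr|
\]
is bounded on $L^p(\mathbb R)$, with a norm depending only on $p$ and $\|\gamma'\|_{L^\infty}$. Throughout the paper, $p=24$.

\begin{lemma}\label{graph}
Let $|\gamma'|\lesssim1$, $0<a<1/2$, and let $|f|\lesssim1$ be compactly supported in $\{a\le|y-\gamma(x)|\lesssim1\}$. Then
\[
\Bigl\|\sup_y\Bigl|\int\frac{f(z')\,dx'dy'}{z-z'}\Bigr|\Bigr\|_{L^p(dx)}\lesssim\Bigl(\ln\frac1a\Bigr)^{1-\frac1p}\Bigl(\int|f|\,|y-\gamma(x)|^{p-1}dx\,dy\Bigr)^{\frac1p}.
\]
\end{lemma}

\begin{proof}
Let $f_\tau(x)=f(x,\gamma(x)+\tau)$. Applying the theorem above to each graph $\gamma+\tau$, we bound the left side by $C\int\|f_\tau\|_{L^p}d\tau$. Now use H\"older's inequality with the weight $|\tau|^{p-1}$, and $|f|^p\lesssim|f|$.
\end{proof}

The pointwise estimate would give the first power of the logarithm. The saving of the power $1/p$ is what allows us to pass the Yudovich time.

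\section{Persistence of the displaced jump}

Let $T$ be large and let
\[
T^{50}\le\lambda\le e^{c_0T},\qquad \varepsilon=e^{-\lambda},\qquad h=\varepsilon^{100},\qquad x_0=\sqrt{\varepsilon/\lambda}.
\]
The constant $c_0\in(0,1)$ is fixed in Section 4. No constant depends on $T$ or $\lambda$. Powers of $\lambda$ are absorbed in factors $e^{CT}$, and $e^{CT}=\varepsilon^{-o(1)}$ as $T\to\infty$.

For $x\ge x_0$ put $w=\varepsilon/q$ and $\vartheta=\min\{1,w/m\}$. By Lemma \ref{cross},
\begin{equation}\label{widths}
\begin{gathered}
w\sim x_0^2/x\quad(x\le\varepsilon^{1/8}),\qquad \vartheta\lesssim\lambda x_0^2/x^2\quad(x\le1),\\
\vartheta\sim\min\{1,\varepsilon e^{2x}\}\quad(x\ge1),\qquad \vartheta\gtrsim\varepsilon+x_0^2/x^2 .
\end{gathered}
\end{equation}
Let $y_0=w(x_0)/2\sim x_0$.

\subsection{The initial data}

For $i=1,2$ let $P_i=\{s>-i\varepsilon\}$, and define
\[
\omega^*=-1+4\,\one_{P_1}-2\,\one_{P_2}.
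\]
Thus $\omega^*=1$ on $P_1$. The difference $\omega^*-\sgn y$ equals $2$ for $-\varepsilon<s<0$, equals $-2$ for $-2\varepsilon<s<-\varepsilon$, and vanishes elsewhere.

Let $\cW=\{D\le h\}$. We call a symmetric Lipschitz function $\omega_0$ on $\Sp$ \emph{admissible} if $|\omega_0|\le3$, if $\omega_0\ge0$ on $P_1$, and if $\omega_0=\omega^*$ in $\Omega$ outside the set
\begin{equation}\label{except}
\cW\ \cup\ \{x\ge50\lambda\}\ \cup\ \bigcup_{i=1,2}\{-i-h\le s/\varepsilon\le-i\}.
\end{equation}
This set has $\sigma$-area $O(h)$.

Fix an admissible datum, with solution $\omega$ and flow $\Phi_t$. Put
\[
\omega^\sharp=\omega^*\circ\Phi_t^{-1},\qquad \omega^\flat=\omega-\omega^\sharp,\qquad \phi=\G(\omega^\sharp-\sgn y).
\]
Then $\psi=\bar\psi+\phi+\G\omega^\flat$, and \eqref{area} gives
\begin{equation}\label{flat}
|\nabla\G\omega^\flat|\lesssim\varepsilon^{50}.
\end{equation}

With a small constant $r_0$ and a large constant $C_1$, both chosen below, let $L=C_0T+3$, $\delta(t)=\varepsilon e^{C_1(t+1)}$, and
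\begin{align*}
\cA&=\{x\ge x_0,\ |s|\le3\varepsilon\},& \cP(t)&=\{x\ge\lambda/4-C_0t\},\\
\cB&=\{x\le x_0\}\cup\{|y|\ge r_0,\ x\le3L\},& \cJ(t)&=\cB\cap\{|\bar\psi|\le\delta(t),\ x\le L+C_0t\},\\
\cR&=\Omega\setminus\cB,& \cC&=\{x\le3,\ y\ge0\}\cup\{x\le x_0,\ y>-y_0\}.
\end{align*}
Here $\cA$ is a thin neighbourhood of the incoming meridian, $\cP$ is a polar cap, and $\cJ$ is a thin layer along $\partial\Omega$ that collects the disturbed fluid.

\begin{proposition}\label{persist}
If $T$ is large, the following hold on $[0,T]$.
\begin{enumerate}
\item A particle that belongs to $\cJ(t)$ at some time remains in $\cJ$.
\item $\cC\subset\Phi_t(P_1)$.
\item $|\nabla\phi|\lesssim x_0$ on $\cC$.
\end{enumerate}
\end{proposition}

We argue by continuity. Let $T_*\le T$ be the largest time such that, up to null sets,
\begin{equation}\label{H}
\{\omega^\sharp(\cdot,t)\ne\sgn y\}\subset\cA\cup\cJ(t)\cup\cP(t)\qquad\text{for }0\le t\le T_* .
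\end{equation}
The inclusion holds at $t=0$ for large $C_1$, since $|\bar\psi|\lesssim|s|$ for $x\le x_0$. In the next three subsections $t\le T_*$. We decompose
\begin{equation}\label{decomp}
\omega^\sharp-\sgn y=g+4\eta_1-2\eta_2+j,
\end{equation}
where
\[
g=(\omega^*-\sgn y)\one_\cR,\qquad \eta_i=(\one_{\Phi_t(P_i)}-\one_{P_i})\one_\cR,\qquad j=(\omega^\sharp-\sgn y)\one_\cB .
\]
By \eqref{H}, $g$ and $\eta_i$ are supported in $\cA\cup\cP(t)$, where $|y|\lesssim m$, and $j$ is supported in $\cJ(t)$.

Divide $[x_0,\infty)$ into consecutive intervals $I_k$, dyadic up to $x\sim1$ and of unit length afterwards. A subscript $k$ denotes the value of a function at a point of $I_k$. If $x\in I_k$, $x'\in I_{k'}$ and $|k-k'|\ge2$, then \eqref{G1}, \eqref{G2} and interior estimates give
\begin{equation}\label{far}
|\nabla_zG|+m_{k'}|\nabla_z\nabla_{z'}G|\lesssim m_k^{-1}2^{-|k-k'|}.
\end{equation}
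We call such sources \emph{far}, and those with $|k-k'|\le1$ \emph{near}. Note that $\ell_k/\ell_{k'}\lesssim1+|k-k'|$.

\subsection{Rough bounds}

The part of $\cA$ over $I_k$ has $\sigma$-area $O(\varepsilon/\ell_k)$. Hence a bounded function supported in $\cA$ contributes $O(\rho w\ln(2+m/w))$ to $\nabla\phi$ where $x\ge x_0$, and $O(x_0)$ where $x\le x_0$. By \eqref{G2}, the cap $\cP(t)$ contributes at most $\varepsilon^{5/4}e^{CT}$ where $x\le3L$.

By \eqref{psibar}, $\rho\nu D\lesssim\delta(t)$ on $\cJ(t)$. (For $|y|\le x\le x_0$ use $\nu D\lesssim\lambda x_0^2=\varepsilon$.) So Lemma \ref{wall}(2) gives $\int D|j|\,d\sigma\le\varepsilon^{3/2}e^{CT}$. The part of $j$ in $\{x\le x_0\}$ is covered by Lemma \ref{wall}(1). The rest lies within distance $\varepsilon^{1/3}$ of the sides $y=\pm\alpha$, and by \eqref{G1} it contributes at most $\varepsilon^{3/2}e^{CT}$ at points whose distance from it is $\gtrsim1$. We conclude that
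\begin{align}
|\nabla\phi|&\lesssim x_0&&\text{for }x\le3,\ |y|\le\alpha/2,\label{rough1}\\
|\nabla\phi|&\lesssim w\ln(2+x/w)&&\text{for }x_0\le x\le\varepsilon^{1/8},\ |y|\le\alpha/2,\label{rough2}\\
|\nabla\G j|&\le\varepsilon^{3/2}e^{CT}m^{-2}&&\text{in }\cR.\label{rough3}
\end{align}

For large $T$, the constant in \eqref{rough1} does not depend on $r_0$ or $C_1$. In view of \eqref{corner} and \eqref{flat}, we can therefore fix $r_0$ so small that
\begin{equation}\label{in1}
\dot x<0\qquad\text{on }\{x=x_0,\ |y|\le r_0\}.
\end{equation}
The same estimates give
\begin{equation}\label{in2}
\dot x\le-c\lambda x\quad\text{on }\cA\cap\{x\le\varepsilon^{1/6}\},\qquad \dot y<0\quad\text{on }\{x\le x_0,\ -y_0\le y\le-y_0/4\}.
\end{equation}

Next consider a point of $\cJ(t)$ with $|\bar\psi|=\delta(t)$. If $C_1$ is large, then $|y|$ is at least a large multiple of $x_0$. The distance from this point to any $z'\in\cA$ is then $\gtrsim|y|+m(x')$, and by \eqref{G1} the set $\cA$ contributes $O(\varepsilon/\nu)$ to $\nabla\phi$. By Lemma \ref{wall}(2), $j$ contributes $O(\delta(t)/\nu)$. Since $\bar u\cdot\nabla\bar\psi=0$, \eqref{psibar} yields $|u\cdot\nabla\bar\psi|\le C\delta(t)$ with $C$ independent of $C_1$. We fix $C_1>C$, so that
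\begin{equation}\label{in3}
|u\cdot\nabla\bar\psi|<\delta'(t)\qquad\text{on }\cJ(t)\cap\{|\bar\psi|=\delta(t)\}.
\end{equation}

\subsection{The weighted moment}

Let $s_i=s+i\varepsilon$. We measure the displacement of the $i$-th jump by
\[
b_i(x,t)=\Bigl(\int|\eta_i|\,|s_i|^{p-1}q\,dy\Bigr)^{1/p},\qquad b=b_1+b_2,\qquad B_k=\Bigl(\frac1{|I_k|}\int_{I_k}b^p\,dx\Bigr)^{1/p}.
\]
Splitting the integrals at $|s_i|=b_i$ gives
\begin{equation}\label{lower}
\int|\eta_i|\,q\,dy\lesssim b_i,\qquad \int|\eta_i|\,|s_i|^{p-2}q\,dy\lesssim b_i^{p-1}.
\end{equation}

\begin{lemma}\label{normal}
At points of $\cR$ with $|y|\lesssim m$,
\begin{equation}\label{sdot}
|u\cdot\nabla s|\lesssim(|s|+\varepsilon)\frac{|y|}m+U_0(x,t)+U_1(x,t).
\end{equation}
Here $U_0=(q/\rho)\sum_i\sup_y|\nabla\G\eta_i^{\rm near}|$, and for $x\in I_k$
\[
U_1=\sum_{k'}(1+|k-k'|)2^{-|k-k'|}\bigl(B_{k'}+\lambda\varepsilon\vartheta_{k'}^{1/2}\bigr)+\frac{\varepsilon^{3/2}e^{CT}}{m_k}.
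\]
Moreover
\begin{equation}\label{U0}
\Bigl(\frac1{|I_k|}\int_{I_k}U_0^p\,dx\Bigr)^{1/p}\lesssim\lambda^{1-\frac1p}\sum_{|k'-k|\le1}B_{k'}+\varepsilon\vartheta_k .
\end{equation}
\end{lemma}

\begin{proof}
The term $\bar u\cdot\nabla s$ is bounded by \eqref{ubars}. A stream function $\chi$ contributes at most
\[
C\,\frac q\rho\Bigl(|\partial_x\chi|+\frac{|y|}m|\partial_y\chi|\Bigr)
\]
to $u\cdot\nabla s$, and $q/\rho\sim m\ell$. By \eqref{flat} and \eqref{rough3}, the contributions of $\omega^\flat$ and $j$ are covered by the last term of $U_1$.

\textbf{Estimates for $\eta_i$.} By \eqref{lower}, the integral of $|\eta_i|\,d\sigma$ over $\{x'\in I_{k'}\}$ is $O(B_{k'}/\ell_{k'})$. By \eqref{far}, the far sources are therefore covered by $U_1$.

To prove \eqref{U0}, suppose first that $w_k\ge1$. Then $U_0\lesssim q\lesssim\varepsilon\sim\varepsilon\vartheta_k$. If $w_k\le1$, the graph $\gamma=-iw$ has slope $O(w/m)=O(1)$ over the near intervals, and $s_i=q\,(y-\gamma)$. For near sources, $\nabla_zG$ is the sum of three Cauchy kernels, with poles at $z'$ and at its mirror images in $y=\pm\alpha$, and of a term $O(1/m)$. The last term is handled by \eqref{lower}. The strip $|y-\gamma|\le\varepsilon^3$ contributes $O(\lambda\varepsilon^3)=O(\varepsilon\vartheta)$. To the rest we apply Lemma \ref{graph} with $a=\varepsilon^3$, for $\gamma$ and its mirror images. This proves \eqref{U0}.

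\textbf{Estimates for $g$.} We have $\int g(x',y')\,dy'=0$ whenever $w(x')<\alpha/2$, and otherwise $\vartheta(x')\sim1$. By \eqref{far}, a far source in $I_{k'}$ thus contributes $O\bigl((\ell_k/\ell_{k'})2^{-|k-k'|}\varepsilon\vartheta_{k'}\bigr)$, which is covered by $U_1$. It remains to show that the near sources contribute
\begin{equation}\label{gnear}
O(\rho w)\ \text{ to }\partial_y\G g,\qquad O(\lambda\rho w\vartheta^{1/2})\ \text{ to }\partial_x\G g .
\end{equation}
If $\vartheta\gtrsim1$, this follows from the trivial bound $O(\rho m)$. So let $\vartheta$ be small. By the vanishing mean and \eqref{G1}, the near sources with $|x-x'|\ge R$ contribute $O(\rho w^2/R)$. The choice $R=w$ gives the first bound in \eqref{gnear}.

For the second bound take $R=\sqrt{wm}$. On $|x-x'|\le R$, replace $(\rho g)(x',y')$ by $(\rho g)(x,y')$. This moves the jumps by $O(wR/m)$ and changes $\rho$ by $O(\rho R)$, so the error is $O(\lambda\rho wR/m)$. The $x$-derivative of the Green's function of the full strip is odd in $x-x'$, so it annihilates the new density. Its mirror image in $x=0$ contributes $O(\rho wR/m)$. Since $w/R=R/m=\vartheta^{1/2}$, \eqref{gnear} follows.
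\end{proof}

Let $K=C_2\lambda^{1-1/p}$ with a large constant $C_2$. Since $T\le\lambda^{1/50}$ and $p=24$, we have $KT=o(\lambda)$. Define
\[
W(x,t)=\min\Bigl\{\Bigl(\frac x{x_0}\Bigr)^{1/2},\ \varepsilon^{-1/6}e^{-x/3-Kt}\Bigr\},\qquad
\|f\|_W=\Bigl(\int_{x_0}^\infty|f|^pW^p\,\frac\rho q\,dx\Bigr)^{1/p}.
\]
The weight is large along the meridian, but not near its two ends, where the layer is no longer thin.

\begin{lemma}\label{moment}
For $t\le T_*$ we have $\|b\|_W+\|U_1\|_W\le\varepsilon e^{CT}$.
\end{lemma}

\begin{proof}
The norm $\|f\|_W$ is equivalent to the $\ell^p$ norm of the sequence of $L^p$ averages of $f$ over $I_k$, weighted by $W_k\ell_k^{-1/p}$. Since $W_k/W_{k'}\lesssim2^{|k-k'|/2}$, the convolution in the definition of $U_1$ is bounded for this norm. By \eqref{widths}, $\|\vartheta^{1/2}\|_W\lesssim\lambda$. Also $\|1/m\|_W\lesssim1/x_0$. Hence
\begin{equation}\label{Unorm}
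\|U_1\|_W\lesssim\|b\|_W+\varepsilon e^{CT},\qquad \|U_0\|_W\lesssim\lambda^{1-1/p}\|b\|_W+\varepsilon e^{CT}.
\end{equation}
Consider
\[
E(t)=\sum_{i=1,2}\int|\eta_i|\,|s_i|^{p-1}W^p\,d\sigma\sim\|b\|_W^p,\qquad E(0)=0 .
\]
We differentiate the integrand along trajectories. Inside $\cR$, $\eta_i$ changes along a trajectory only when $s_i=0$, where the integrand vanishes. The support of $\eta_i$ meets $\partial\cB\cap\Omega$ only on the segment in \eqref{in1}, where particles leave $\cR$. This only decreases $E$.

On the support of $\eta_i$ we have
\[
(\partial_t+u\cdot\nabla)\ln W\le-K+C_0 .
\]
Where the second entry of the minimum is active, this follows from \eqref{speed}. Where the first is active, $x\le\varepsilon^{1/6}$, and it follows from \eqref{in2} because $K=o(\lambda)$.

Finally, $|y|\lesssim m$ and $|y|\le(|s_i|+2\varepsilon)/q$ imply $(|s|+\varepsilon)|y|/m\lesssim|s_i|+\varepsilon\vartheta$. So \eqref{sdot}, \eqref{lower}, H\"older's inequality and \eqref{Unorm} give, in the sense of distributions,
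\begin{align*}
E'&\le-p(K-C_0)E+CE+CE^{1-1/p}\|U_0+U_1+\varepsilon\vartheta\|_W\\
&\le\bigl(C\lambda^{1-1/p}-pK\bigr)E+\varepsilon e^{CT}E^{1-1/p}.
\end{align*}
The first coefficient is negative if $C_2$ is large. Thus $E^{1/p}\le\varepsilon e^{CT}$, and the lemma follows from \eqref{Unorm}.
\end{proof}

\subsection{Pointwise bounds on the meridian}

Let $z\in\cA$ with $x\in I_k$ and $x\le\lambda/4$, so that $w\lesssim m$. By Lemma \ref{moment}, $B_{k'}$ for $|k'-k|\le1$ and $U_1(x)$ are at most $\varepsilon e^{CT}/W$. Put $X=e^{CT}\vartheta^{-1/p}/W$.

By \eqref{lower}, the section of $\{\eta_i\neq0\}$ at $x'$ has length $O(b(x')/q)$. By H\"older's inequality, the near sources with $|x-x'|\ge w$ contribute $O(\varepsilon X)$ to $U_0$. Those with $|x-x'|\le w$ occupy Euclidean area $O(w^2X)$, and so contribute $O(\varepsilon X^{1/2})$. By \eqref{widths},
\[
X\le e^{CT}\Bigl(\frac{x_0}x\Bigr)^{\frac12-\frac1{12}}+e^{CT+KT}\varepsilon^{\frac16-\frac1{12}-\frac1{24}}.
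\]
Inserting these bounds in \eqref{sdot}, we obtain
\[
|u\cdot\nabla s|\le\varepsilon e^{CT}(x_0/x)^{1/5}+\varepsilon^{1+1/60}.
\]
Let $x_1=x_0e^{C_3T}$ with $C_3$ large. For $x\le x_1$ we use \eqref{ubars} and \eqref{rough2} instead, noting that $\ln(2+x/w)\lesssim T$ there. Altogether, on $\cA$,
\begin{equation}\label{in4}
|u\cdot\nabla s|<\frac\varepsilon{10T}\quad\text{for }x_1\le x\le\frac\lambda4,\qquad
|u\cdot\nabla s|<CT\varepsilon\quad\text{for }x_0\le x\le x_1 .
\end{equation}

\subsection{Proof of Proposition \ref{persist}}

The velocity is continuous, and \eqref{in1}, \eqref{in2}, \eqref{in3}, \eqref{in4} are inequalities on compact sets. They are strict after decreasing $c$ in \eqref{in2}. Hence they hold on some interval $[0,T']\subset[0,T]$, with $T'>T_*$ unless $T_*=T$. We follow particles on this interval.

By \eqref{speed}, no particle leaves $\cP(t)$. The boundary of $\cJ(t)$ in $\Omega$ consists of parts of the segment in \eqref{in1}, of $\{|\bar\psi|=\delta(t)\}$, and of $\{x=L+C_0t\}$. So by \eqref{in1}, \eqref{in3} and \eqref{speed}, no particle leaves $\cJ(t)$.

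By \eqref{in2}, a particle in $\cA$ crosses the range $x_0\le x\le x_1$ in time $O(T/\lambda)$. By \eqref{in4}, during a stay in $\cA\setminus\cP$ the value of $s$ therefore changes by less than
\begin{equation}\label{var}
\frac\varepsilon{10}+\frac{CT^2}\lambda\,\varepsilon<\frac\varepsilon2 .
\end{equation}
A particle that leaves $\cA$ through $x=x_0$ enters $\cJ(t)$.

Now take a particle at which $\omega^\sharp\ne\sgn y$. Either this was already so at time zero, or the particle has met the line $y=0$. At that earlier moment it belonged to $\cJ$ or to $\{x\ge x_0,\ |s|\le2\varepsilon\}$. By the preceding observations it has stayed in $\cA\cup\cJ\cup\cP$ since then. Thus \eqref{H} holds on $[0,T']$. Hence $T_*=T$, and (1) is proved.

A particle that starts outside $P_1$ starts with $s\le-\varepsilon$, and with $y\le-2y_0$ if $x\le x_0$. By \eqref{var}, \eqref{in1} and the invariance of $\cP$, it never reaches $\{x\ge x_0,\ s\ge-\varepsilon/2\}\setminus\cP$. By \eqref{in2}, it cannot cross the segment $\{x\le x_0,\ y=-y_0\}$ upwards. It therefore never enters $\cC$, which is (2).

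By (2), and by the same argument for $x\le3L$, the function $j$ vanishes for $y>0$. So the part of $j$ outside $\{x\le x_0\}$ lies near $y=-\alpha$, and the proof of \eqref{rough1} applies on all of $\cC$. This is (3).\qed

\section{Proof of Theorems \ref{Main1} and \ref{Main2}}

\subsection{Thinning of the smoothing layer}

Write $n=\alpha-y$ and $\cW(t)=\Phi_t(\cW)$. The next proposition says that the cross at $V$ becomes sharp down to the scale $\varepsilon^{cT}$.

\begin{proposition}\label{thin}
If $c_0$ is small and $T$ is large, then for $T/2\le t\le T$
\[
\cW(t)\cap\{|z-V|\le r_0\}\subset\{xn^3\le e^{-c\lambda T}\}.
\]
\end{proposition}

\begin{proof}
Let $\cZ=\cB\cap\{x\le2,\ y\ge-y_0/2\}$. A particle of $\cW$ that reaches $\{x\le2\}$ started in $\{x\le L\}$. It thus started in $\cJ(0)$, and it stays in $\cJ$. On $\cJ(t)\cap\cZ$, the velocity points out of $\cZ$ at $y=-y_0/2$ by \eqref{in2}, and at $x=2$ by \eqref{psibar} and Proposition \ref{persist}(3). So particles of $\cW$ can leave $\cZ$ but cannot enter it.

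\textbf{The velocity generated by $\omega^\sharp$.} Denote it by $u^\sharp=(u^\sharp_1,u^\sharp_2)$, and let $N_0=\frac2\pi\ln(1/x_0)\sim\lambda$. In the box $\{x\le x_0,\ -y_0<y\le2x_0\}$ we have $\omega^\sharp=1$, and the gradient of $\bar\psi+\phi-N_0xy$ is $O(x_0)$. The $y$-derivative of this function is harmonic in the box and vanishes at $x=0$. Therefore
\begin{equation}\label{v1}
u^\sharp_1=-x\bigl(N_0+O(1)\bigr),\qquad u^\sharp_2=N_0y+O(x_0)\qquad\text{in }\cZ\cap\{y\le x_0\}.
\end{equation}
The function $\phi$ is harmonic in $\{x<3,\ y>0\}$ and vanishes on $\partial\Omega$. By reflection and Proposition \ref{persist}(3),
\begin{equation}\label{v2}
|\partial_y\phi|\lesssim x_0\,x/y,\qquad |\partial_x\phi|\lesssim x_0\,n\qquad\text{in }\cZ\cap\{y\ge x_0\}.
\end{equation}
In particular, near $V$, with $N_V=N(z-V)$,
\begin{equation}\label{v3}
u^\sharp\cdot\nabla\ln x=N_V+O(1),\qquad u^\sharp\cdot\nabla\ln n=-N_V+O(1).
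\end{equation}
Together with \eqref{corner}, these estimates show that $u^\sharp\cdot\nabla\ln(xn)\le C$ and $u^\sharp\cdot\nabla\ln(xn^3)\le C$ throughout $\cZ$. By \eqref{flat} and Gronwall's inequality,
\begin{equation}\label{crude}
xn\le\varepsilon^{49}\qquad\text{on }\cW(t)\cap\cZ .
\end{equation}

\textbf{The barrier.} Define a Lipschitz function $\Theta=\Theta_1(y)+\Theta_2(x)\ge0$ on $\cZ$ by $\Theta_1(0)=\Theta_2(0)=0$ and
\[
\Theta_1'(y)=\begin{cases}-\lambda/y_0,&y<-y_0/4,\\ 1/\nu(0,y),&x_0<y<\alpha-\varepsilon,\\0,&\text{otherwise},\end{cases}
\qquad
\Theta_2'(x)=\begin{cases}0,&x<\varepsilon,\\1/\nu(x,\alpha),&\varepsilon<x<1,\\ \lambda,&x>1.\end{cases}
\]
Its Lipschitz constant is $O(1/\varepsilon)$, and
\begin{equation}\label{Theta}
\Theta\lesssim\ln\lambda\qquad\text{for }x\le1,\ y\ge-y_0/4 .
\end{equation}
In this region $\Theta$ plays the role of the travel time from $O$. We claim that, for a small constant $c_1\in(0,1)$,
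\begin{equation}\label{barrier}
\Xi:=xn^3\exp(c_1\lambda t-\lambda\Theta)<1\qquad\text{on }\cW(t)\cap\cZ,\quad 0\le t\le T .
\end{equation}

This is true at $t=0$. If it fails, there is a first time $t$ at which $\Xi=1$ at some particle $z\in\cW(t)\cap\cZ$. By \eqref{crude}, $\Theta(z)\le T$, so $y\ge-y_0/3$ and $x\le3/2$. Hence the part of $\Omega$ within distance $\varepsilon^3$ of $z$ lies in $\cZ\subset\cC$. By Proposition \ref{persist}(2) and \eqref{speed}, $\omega^\flat$ is supported there in $\cW(t)$. Since $\lambda\Theta$ varies by $o(1)$ over this distance, this part of $\omega^\flat$ is supported in
\[
\Sigma=\{x'n'^{\,3}\le2xn^3\}.
\]

Let us show that
\begin{equation}\label{self}
|\partial_y\G\omega^\flat(z)|\lesssim x,\qquad |\partial_x\G\omega^\flat(z)|\lesssim n .
\end{equation}
By the second bound in \eqref{G1}, the sources with $d\ge\varepsilon^3$ contribute $O(h\varepsilon^{-9})$ times $x$ and $n$ respectively. Let $R=|z-V|$ and $R'=|z'-V|$. The part of $\Sigma$ with $d\le R/4$ lies within distance $C\min\{x,n\}$ of a side, so Lemma \ref{wall}(1) applies to it. On the rest of $\Sigma$ we have $d\gtrsim R+R'$. By \eqref{G1} its contribution, divided by $x$ or $n$, is at most
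\[
C\int_\Sigma\frac{R'\,dx'dy'}{(R+R')^3}\lesssim1,
\]
because $\Sigma$ occupies a fraction $O((R/R')^{4/3})$ of the quarter circle of radius $R'\ge R$ about $V$. This proves \eqref{self}.

By \eqref{self} and \eqref{flat}, $\omega^\flat$ changes the derivative of $\ln\Xi$ along our particle by $O(1)$ only. By \eqref{crude}, one of the following three cases occurs.
\begin{itemize}
\item $y\le x_0$. By \eqref{v1}, $u^\sharp\cdot\nabla\ln(xn^3)\le-N_0+C$ and $u^\sharp\cdot\nabla\Theta\ge0$.
\item $|z-V|\le2\varepsilon$. By \eqref{v3}, $u^\sharp\cdot\nabla\ln(xn^3)=-2N_V+O(1)\le-c\lambda$ and $u^\sharp\cdot\nabla\Theta\ge0$.
\item Either $x\le\varepsilon^{48}$ and $x_0<y<\alpha-\varepsilon$, or $n\le\varepsilon^{48}$ and $x>\varepsilon$. By Lemma \ref{cross} and \eqref{v2}, the velocity along the adjacent side is $\gtrsim\nu$. So $u^\sharp\cdot\nabla\Theta\ge c$, while $u^\sharp\cdot\nabla\ln(xn^3)\le C$.
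\end{itemize}
At the kinks of $\Theta$ these statements refer to one-sided derivatives. In each case the left derivative of $\ln\Xi$ along the particle is at most $c_1\lambda-c\lambda+C$, which is negative for small $c_1$. This contradicts the choice of $t$ and proves \eqref{barrier}.

For $t\ge T/2$ and $|z-V|\le r_0$, \eqref{barrier} and \eqref{Theta} give $xn^3\le\exp(C\lambda\ln\lambda-c_1\lambda T/2)$. Since $\ln\lambda\le c_0T$, the proposition follows for small $c_0$.
\end{proof}

\subsection{The strain at $V$}

The velocity of a Lipschitz vorticity is $C^1$. By symmetry $u(V,t)=0$, and in the coordinates $(x,n)$ we have $\nabla u(V,t)=\operatorname{diag}(a(t),-a(t))$. Near $V$, the function $G$ differs from the Green's function of a quadrant by a smooth function. Hence
\[
a(t)=\frac4\pi\int_{\Omega\cap\{|z-V|\le r_0\}}\frac{xn}{(x^2+n^2)^2}\,\omega(z,t)\,d\sigma+O(1).
\]
By Proposition \ref{persist}(2) and admissibility, $\omega\ge0$ on the domain of integration, and $\omega=1$ there outside $\cW(t)$. Proposition \ref{thin} now yields
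\begin{equation}\label{strain}
a(t)\ge-C\quad\text{on }[0,T],\qquad a(t)\ge c\lambda T\quad\text{on }[T/2,T].
\end{equation}
Consequently, for every admissible datum,
\begin{equation}\label{Lambda}
\Lambda:=\int_0^Ta(t)\,dt\ge c_2\lambda T^2 .
\end{equation}

We now fix a smooth admissible datum. Write $\omega^*=F^*(s/\varepsilon)$. Let $F$ be smooth, with values in $[-3,1]$ and $|F^{(k)}|\le C_kh^{-k}$, and equal to $F^*$ outside the intervals $[-i-h,-i]$, $i=1,2$. Let $\chi_0$ be a smooth nondecreasing function that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Put
\[
\omega^{\rm sm}=F(s/\varepsilon)\,\chi_0(x/h)\,\chi_0\bigl((\alpha-|y|)/h\bigr)\,\chi_0(50\lambda+1-x).
\]
This function has compact support in $\Omega$, so its odd extension is smooth on $\Sp$. It is admissible. On its support $|q^{(k)}|\le C_kh^{-k}$ and $\rho^{-1/2}\lesssim\varepsilon^{-50}$. Therefore
\begin{equation}\label{norms}
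\|\omega^{\rm sm}\|_{C^k(\Sp)}\le C_k\varepsilon^{-260k}.
\end{equation}

We take $\lambda=\frac1{300}\ln A$. It suffices to prove both theorems with $\|\omega_0\|_{L^\infty}\le3$. Indeed, $\frac13\omega(\cdot,t/3)$ is again a solution, and \eqref{range} with small $c$ implies our assumptions on $\lambda$ with $T/3$ in place of $T$. Below, $\chi$ is a smooth even cutoff with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\subsection{Proof of Theorem \ref{Main1}}

The Lipschitz datum
\[
\omega^{\rm sm}+\min\{x,n\}\,\chi(8x/h)\,\chi(8n/h)
\]
is admissible, and its Lipschitz constant on $\Sp$ is at most $A$. We have $D\Phi_T(V)=\operatorname{diag}(e^\Lambda,e^{-\Lambda})$. As $\tau\to0$, the particle that starts at $(x,n)=(\tau,\tau)$ carries the vorticity $\tau$ and ends at distance $\tau e^{-\Lambda}+o(\tau)$ from the side $n=0$, on which $\omega=0$. Hence $\|\nabla\omega(\cdot,T)\|_{L^\infty}\ge e^\Lambda$.

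Now regularize this datum by the heat flow on $\Sp$. This preserves the mean and increases neither the maximum nor the Lipschitz constant. As the regularization is removed, the solutions at time $T$ converge weakly. By lower semicontinuity of the Lipschitz constant and \eqref{Lambda}, one of these smooth solutions satisfies
\[
\|\nabla\omega(\cdot,T)\|_{L^\infty}\ge\tfrac12e^{c_2\lambda T^2}\ge A^{cT^2}.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{Main2}}

Let $H=\exp(c_2\lambda T^2/(2k))$ and $\tau=H^{-2}$. For $T\ge T_k$ we have $\tau\le h/10$. The datum
\[
\omega_0=\omega^{\rm sm}+\tau^{k-2}\,xn\,\chi(x/\tau)\,\chi(n/\tau)
\]
is smooth and admissible, and $\|\omega_0\|_{C^k}\le C_kA^k$ by \eqref{norms}. The lower bound for $\nabla u$ is \eqref{strain}.

Suppose that $\|\omega(\cdot,t)\|_{C^2}\le H$ on $[0,T]$. Then $|\nabla^2u|\lesssim H$ near $V$. Since $u$ is tangent to both sides,
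\[
\dot x=x\bigl(a(t)+O(H|z-V|)\bigr),\qquad \dot n=-n\bigl(a(t)+O(H|z-V|)\bigr).
\]
Follow backwards the segment $\{x=\tau,\ 0\le n\le3\tau e^{-\Lambda}\}$ from time $T$. Because $a\ge-C$ and $TH\tau e^{CT}=o(1)$, a continuity argument shows that it stays within distance $\tau e^{CT}$ of $V$. Its point $(\tau,n)$ thus comes from
\[
\bigl((1+o(1))\,\tau e^{-\Lambda},\ (1+o(1))\,ne^\Lambda\bigr).
\]
So on this segment, $\omega(\cdot,T)$ vanishes at both ends and is $\gtrsim\tau^ke^{-\Lambda}$ at $n=\tau e^{-\Lambda}/2$. At some point of the segment, therefore,
\[
|\partial_n^2\omega(\cdot,T)|\gtrsim\tau^{k-2}e^\Lambda\ge H^4,
\]
where we used $e^\Lambda\ge H^{2k}$. This is a contradiction. Hence $\max_{t\le T}\|\omega(\cdot,t)\|_{C^2}>H\ge A^{cT^2/k}$.\qed

\section{Rotating sphere}

If the sphere rotates about its polar axis with angular velocity $\varpi$, the transported quantity is the absolute vorticity $\zeta=\omega+2\varpi\sin\theta$. As explained in \cite[Section 4]{CFQ}, a function $\zeta(\varphi,\theta,t)$ solves \eqref{Euler} exactly when $\zeta(\varphi+\varpi t,\theta,t)$ is the absolute vorticity of a solution on the rotating sphere. This change of variables is an isometry at each time, and the two velocity fields differ by a rigid rotation, whose gradient is $O(|\varpi|)$. Theorems \ref{Main1} and \ref{Main2} therefore hold for every $\varpi$, with $\zeta$ in place of $\omega$ and with $T_k$ depending also on $\varpi$.

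\end{document}
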